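\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\sm}{\setminus}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{A short proof of the decomposition theorem for graphs with no
  cycle with a unique chord}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Trotignon and Vu\v{s}kovi\'c proved that a connected graph in which no
  cycle has exactly one chord either has a 1-cutset, a proper 2-cutset or
  a proper 1-join, or is a clique, a long hole, a strongly 2-bipartite
  graph or an induced subgraph of the Petersen or the Heawood graph. We
  give a simpler proof. It rests on a lemma saying that, in the absence
  of triangles and squares, a node with two neighbors in a hole can only
  be linked to the hole through further such nodes, which cross it. The
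  Petersen and Heawood graphs then come out of a single argument, in which
  the hole is shown to have length six or eight.
\end{abstract}

\section{Motivation}

Let $\cC$ be the class of finite simple graphs in which no cycle has
exactly one chord. Trotignon and Vu\v{s}kovi\'c~\cite{tv} found a
decomposition theorem for $\cC$, stated below as Theorem~\ref{th:main},
and derived from it algorithms for recognition and coloring. The theorem
has since been applied to total coloring~\cite{mft} and to the study of a
larger class~\cite{pt}. Our purpose is to prove it more simply.

The only earlier proof that we know is the original one. It examines how
nodes and paths attach to seven configurations in turn: the Petersen
graph, the Heawood graph and five families of subdivided graphs. Four more
steps then exclude all cycles with chords and all edges between nodes of
degree at least three. Carter and Trotignon~\cite{ct} have shown that some
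attachment lemmas of this kind can in principle be checked by an
algorithm. Here we remove the need for most of them.

The difficult case is that of girth at least five. Call a node a
\emph{diagonal} of a hole if it has exactly two neighbors in the hole.
The main new ingredient is Lemma~\ref{l:diag}: a path that leaves a
diagonal and returns to the hole does so through a second diagonal, which
crosses the first. This suggests a division into two cases. If all
diagonals have degree two, a shortest cycle with a prescribed chord is the
whole graph. Otherwise we find a hole of length six or eight all of whose
neighbors are diagonals, and at most two further nodes remain. So two
configurations are studied instead of seven, and attachments to the
Petersen and Heawood graphs are never examined. The only result used
without proof is Menger's theorem.

Several ingredients come from earlier work. Our treatment of triangles and
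squares is that of~\cite{tv}, as are Lemma~\ref{l:three} and the second
part of Lemma~\ref{l:conn}. Our configurations also occur there: the cycle
with two chords, the narrow cross and the wide cross are those of
Claims~9, 6 and~8 in the proof of \cite[Theorem~2.4]{tv}. The first part
of Lemma~\ref{l:conn} is a form of the fact that minimal separators of
graphs in $\cC$ are stable, due to McKee~\cite{mckee}; see
also~\cite{kms}. A hole with a diagonal is a propeller in the sense
of~\cite{artv}, and sorting the bridges of a subgraph into local and
non-local ones is a standard method going back to Tutte.

\section{The main theorem}

A \emph{hole} is a chordless cycle of length at least four, and a
\emph{square} is a hole of length four. We identify a subgraph with its
node set when no confusion can arise. For a set $Z$ of nodes, $N(Z)$ is
the set of nodes outside $Z$ with a neighbor in $Z$, and
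$N[Z]=Z\cup N(Z)$. Two sets \emph{touch} if they intersect or some edge
joins them. The interior of a path $P$ is denoted by $P^*$, and $P$ goes
\emph{through} $Z$ if $\emptyset\ne P^*\subseteq Z$. A \emph{bridge} of a
subgraph $C$ of $G$ is a component of $G\sm C$. The \emph{attachments} of
a set $D\subseteq G\sm C$ are the nodes of $C\cap N(D)$.

We use the following descriptions of the two sporadic graphs.
\begin{itemize}
\item The \emph{Petersen graph} consists of a 6-cycle $v_0\dots v_5$,
  three nodes $w_0,w_1,w_2$ with $w_i$ adjacent to $v_i$ and $v_{i+3}$,
  and a node adjacent to $w_0,w_1,w_2$.
\item The \emph{Heawood graph} consists of an 8-cycle $v_0\dots v_7$, four
  nodes $w_0,\dots,w_3$ with $w_i$ adjacent to $v_i$ and $v_{i+4}$, and
  two adjacent nodes, one adjacent to $w_0,w_2$ and the other to
  $w_1,w_3$.
\end{itemize}
In the labeling of~\cite{tv}, one may take the cycles
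$a_3a_4b_5b_4b_3b_2$ and $a_4a_5a_6a_{11}a_{12}a_{13}a_8a_9$. A graph is
\emph{strongly 2-bipartite} if it has no square, and its nodes of degree
two and its nodes of degree at least three form the two sides of a
bipartition.

The decompositions of a connected graph $G$ are as follows.
\begin{itemize}
\item A \emph{1-cutset} is a node whose deletion disconnects $G$.
\item A \emph{proper 2-cutset} consists of two non-adjacent nodes $a,b$ of
  degree at least three such that $G\sm\{a,b\}$ splits into two sets that
  do not touch, each having at least two nodes and an $ab$-path through
  it.
\item A \emph{proper 1-join} is a partition $(X,Y)$ of $V(G)$ with stable
  sets $A\subseteq X$ and $B\subseteq Y$, each of size at least two, such
  that the edges between $X$ and $Y$ are exactly the pairs $ab$ with
  $a\in A$ and $b\in B$.
\end{itemize}

\begin{theorem}[Trotignon and Vu\v{s}kovi\'c~\cite{tv}]\label{th:main}
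  Every connected graph in $\cC$ that has no 1-cutset, no proper 2-cutset
  and no proper 1-join is a clique, a hole of length at least~7, a
  strongly 2-bipartite graph, or an induced subgraph of the Petersen graph
  or of the Heawood graph.
\end{theorem}

Call a graph \emph{reduced} if it belongs to $\cC$, is 2-connected, has
girth at least five, is not a cycle and has no proper 2-cutset. Cycles of
length five and six are induced subgraphs of the Petersen graph, and
connected graphs on at most two nodes are cliques. So
Theorem~\ref{th:main} follows from the next three statements.

\begin{theorem}\label{th:short}
  A 2-connected graph in $\cC$ with a triangle or a square is a clique or
  has a proper 1-join.
\end{theorem}

\begin{theorem}\label{th:two}
  Let $G$ be a reduced graph in which every diagonal of every hole has
  degree two. Then $G$ is strongly 2-bipartite or an induced subgraph of
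  the Petersen graph.
\end{theorem}

\begin{theorem}\label{th:three}
  Let $G$ be a reduced graph in which some hole has a diagonal of degree
  at least three. Then $G$ is an induced subgraph of the Petersen graph or
  of the Heawood graph.
\end{theorem}

\section{Proof of Theorems~\ref{th:short}, \ref{th:two} and~\ref{th:three}}

We begin with five lemmas. A \emph{connector} of an edge $uv$ is a
connected subset of $G\sm\{u,v\}$ that contains a neighbor of $u$ and a
neighbor of $v$. The first lemma will often be used without reference.

\begin{lemma}\label{l:conn}
  If $G\in\cC$, then any two connectors of an edge touch. If moreover $G$
  is 2-connected, then no two adjacent nodes form a cutset.
\end{lemma}

\begin{proof}
  If two connectors of $uv$ do not touch, take a shortest $uv$-path
  through each. These paths form a cycle whose only chord is $uv$. If $G$
  is 2-connected, every component of $G\sm\{u,v\}$ is a connector of $uv$,
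  so there is only one.
\end{proof}

\begin{lemma}\label{l:three}
  Let $G\in\cC$ have no triangle, and let $H$ be a hole or an induced
  path. Then a node $v\notin H$ has at most two neighbors in $H$.
\end{lemma}

\begin{proof}
  Otherwise some subpath of $H$ contains exactly three neighbors of $v$,
  two of which are its ends. These ends are non-adjacent, so the subpath
  and $v$ form a cycle with exactly one chord.
\end{proof}

\begin{lemma}\label{l:cut}
  Let $G$ be reduced. Then no two nodes of degree two are adjacent.
  Moreover, if $|N(Z)|\le2$ and $|G\sm N[Z]|\ge2$, then $|Z|\le1$.
\end{lemma}

\begin{proof}
  Suppose that $Z$ and $Y=G\sm N[Z]$ are non-empty and $|N(Z)|\le 2$. By
  2-connectivity, $N(Z)$ consists of two nodes $a,b$, and there are
  $ab$-paths through both $Z$ and $Y$. By Lemma~\ref{l:conn}, $a$ and $b$
  are non-adjacent.

  If two nodes of degree two are adjacent, let $Z$ be a maximal path of
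  nodes of degree two containing them. Then $N(Z)$ consists of two nodes
  $a,b$ of degree at least three, each with one neighbor in $Z$. So
  $Y\neq\emptyset$, hence $ab$ is not an edge, and $a$ has two neighbors
  in $Y$. Thus $\{a,b\}$ is a proper 2-cutset, a contradiction.

  For the second statement, choose a counterexample $Z$ with as few nodes
  of degree two in $N(Z)=\{a,b\}$ as possible. Since this cutset is not
  proper, we may assume that $a$ has degree two. Its unique neighbor $a'$
  in $Z$ has degree at least three. Put $Z'=Z\sm\{a'\}$. Then
  $N(Z')=\{a',b\}$, so $a'b$ is not an edge and $a'$ has two neighbors in
  $Z'$. Hence $Z'$ is a better counterexample.
\end{proof}

Two diagonals of a hole $C$ \emph{cross} if their four neighbors in $C$
are distinct and alternate around $C$.

\begin{lemma}\label{l:diag}
  Let $G\in\cC$ have girth at least five, and let $s$ be a diagonal of a
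  hole $C$. Let $R$ be a path of $G\sm C$ from $s$ to a node $t\ne s$,
  such that $t$ has a neighbor in $C$ and no node of $R^*$ has one. Then
  $t$ is a diagonal that crosses $s$, and $st$ is not an edge.
\end{lemma}

\begin{proof}
  Let $p,q$ be the neighbors of $s$ in $C$, and let $P,Q$ be the two
  $pq$-paths of $C$. Both have length at least three. Suppose that $t$ has
  no neighbor in $Q^*$. Since $G$ has no square, we may assume that $t$ is
  not adjacent to $q$. Let $x$ be the neighbor of $t$ in $P$ closest to
  $p$. The edge $sp$ has two connectors: $Q\sm\{p\}$, and the union of
  $R\sm\{s\}$ with the part of $P\sm\{p\}$ up to $x$. They touch only if
  $x$ is adjacent to $q$. So $x$ is the only neighbor of $t$ in $C$, and
  $x\ne p$. Exchanging $p$ and $q$, we see that $x$ is also adjacent to
  $p$, a contradiction.

  So $t$ has a neighbor $y\in Q^*$, and likewise a neighbor $x\in P^*$. By
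  Lemma~\ref{l:three} it is a diagonal, and it crosses $s$. If $st$ is an
  edge, then the subpath of $P$ from $p$ to $x$ and the subpath of $Q$
  from $q$ to $y$ are connectors of $st$. So $xq$ or $yp$ is an edge, and
  this gives a square containing $st$.
\end{proof}

Call a bridge \emph{plain} if each of its nodes has at most one neighbor
in the subgraph under consideration. Applying Lemma~\ref{l:diag}
repeatedly along a path gives the following. In a bridge of a hole that is
not plain, all nodes with a neighbor in the hole are diagonals. They are
pairwise non-adjacent, and any two are joined by a sequence of diagonals
in which consecutive terms cross.

The last lemma holds in any graph. Let $C$ be a cycle, possibly with
chords, divided by four of its nodes into four paths called \emph{arcs}. A
subset of $G\sm C$ is \emph{local} if one arc contains all its
attachments.

\begin{lemma}\label{l:arcs}
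  Let $K$ be a plain bridge of $C$, or a single node with exactly two
  neighbors in $C$. If $K$ is not local, then it has a connected non-local
  subset $D$ such that either
  \begin{enumerate}
  \item[(a)] the attachments of $D$ lie in the union of two consecutive
    arcs, or
  \item[(b)] $D$ has exactly two attachments, and they are interior to two
    opposite arcs.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $D$ be a minimal connected non-local subset of $K$, and suppose that
  (a) fails. If $|D|=1$, then $D$ has exactly two attachments. Otherwise
  $D$ has two nodes $d,d'$ such that $D\sm\{d\}$ and $D\sm\{d'\}$ are
  connected, and hence local. The two corresponding arcs are opposite, so
  disjoint. Thus only $d$ and $d'$ have neighbors in $C$, and again $D$
  has exactly two attachments. Since (a) fails, neither is an end of an
  arc, and (b) holds.
\end{proof}

\subsection*{Proof of Theorem~\ref{th:short}}

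Suppose that $G$ has a maximal clique $Q\ne G$ of size at least three. By
2-connectivity, some path of $G\sm Q$ has two attachments $a,b$ in $Q$.
Let $D$ be a shortest such path. Some $c\in Q$ has no neighbor in $D$: if
$|D|=1$ this is because $Q$ is maximal, and otherwise because $D$ has only
two attachments. Then $\{c\}$ and $D$ are connectors of $ab$ that do not
touch, a contradiction.

So we may assume that $G$ has a square and no triangle. Choose disjoint
sets $A,B$ of size at least two, with all possible edges between them, and
with $A\cup B$ maximal. Both are stable. Suppose that some path of
$G\sm(A\cup B)$ has attachments $a\in A$ and $b\in B$, and let $D$ be a
shortest such path. Only one node of $D$ has neighbors in $A$, and by
maximality it has a non-neighbor $a'\in A$. Likewise some $b'\in B$ has no
neighbor in $D$. Then $D$ and $\{a',b'\}$ are connectors of $ab$ that do
not touch. Hence no bridge of $A\cup B$ has attachments in both sets. The
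union of $A$ and the bridges attached to $A$ is therefore one side of a
proper 1-join. This proves Theorem~\ref{th:short}.

\subsection*{Proof of Theorem~\ref{th:two}}

If no two nodes of degree at least three are adjacent, then $G$ is
strongly 2-bipartite by Lemma~\ref{l:cut}. So let $uv$ be an edge whose
ends have degree at least three.

\begin{claim}
  Some cycle has $uv$ as a chord.
\end{claim}

\begin{proof}
  Otherwise, by Menger's theorem, a set $T$ of at most one node separates
  $u$ from $v$ once the edge $uv$ is deleted. Let $U\ni u$ and $V\ni v$ be
  the resulting components. Each has at least two nodes. By
  Lemma~\ref{l:cut}, $U\sm\{u\}$ is a single node. This node and $u$ are
  then both adjacent to the node of $T$, and $G$ has a triangle.
\end{proof}

Let $F$ be a shortest cycle having $uv$ as a chord.

\begin{claim}
  $F$ has exactly one other chord, and it joins the interiors of the two
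  $uv$-paths of $F$.
\end{claim}

\begin{proof}
  Let $P,Q$ be these paths, both ordered from $u$ to $v$. Since $G\in\cC$
  there is another chord, and by minimality every such chord joins $P^*$
  to $Q^*$. Suppose that there are chords $xy'$ and $x'y$, with $x<x'$ on
  $P$ and $y<y'$ on $Q$. The paths $uPxy'Qv$ and $uQyx'Pv$ form a cycle
  with chord $uv$. It is shorter than $F$ unless $xx'$ and $yy'$ are
  edges, in which case there is a square. So the chords between $P^*$ and
  $Q^*$ are linearly ordered from $u$ to $v$. If there is a second one,
  say $xy$, then the first is the only chord of the cycle $uPxyQu$.
\end{proof}

Name the ends of the chords $c_1,c_2,c_3,c_4$ in their order around $F$,
and let $S_i$ be the arc from $c_i$ to $c_{i+1}$, with indices modulo
four. No arc is an edge. Indeed, if $c_1c_2$ is an edge, then it is a
chord of the cycle formed by $S_2$, $S_4$, $c_1c_3$ and $c_2c_4$. The only
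other possible chord is $c_3c_4$, and it would give a square. It follows
that any two arcs together induce a hole.

\begin{claim}
  Every bridge of $F$ is local.
\end{claim}

\begin{proof}
  A node outside $F$ with two neighbors in $F$ is a diagonal of one of
  these holes, so it has degree two and is a bridge by itself. Hence
  Lemma~\ref{l:arcs} applies to any non-local bridge, and gives a set $D$.

  In case (a), say the attachments of $D$ lie in $S_1\cup S_2$. As $D$ is
  not local, $S_1^*\cup D\cup S_2^*$ contains a connector of $c_1c_3$. It
  does not touch the connector $S_3^*\cup\{c_4\}\cup S_4^*$, a
  contradiction.

  In case (b), say the attachments are $x\in S_1^*$ and $y\in S_3^*$. Let
  $R$ be an induced $xy$-path through $D$. The interior of the path
  $c_1S_1xRyS_3c_3$ and the set $S_2^*\cup\{c_2,c_4\}\cup S_4^*$ are
  connectors of $c_1c_3$. They touch only if $xc_2$ or $yc_4$ is an edge,
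  and by symmetry we may assume the former. Then $c_2$ is a diagonal of
  the hole $c_1S_1xRyS_3c_4S_4c_1$ and has degree at least three, a
  contradiction.
\end{proof}

Apply Lemma~\ref{l:cut} to the union of $S_i^*$ and all bridges whose
attachments lie in $S_i$. It shows that $F$ has no bridge and that every
arc has length two. So $G$ consists of the 6-cycle induced by
$S_1\cup S_3$ and two diagonals, each adjacent to a pair of antipodal
nodes. This is an induced subgraph of the Petersen graph, which proves
Theorem~\ref{th:two}.

\subsection*{Proof of Theorem~\ref{th:three}}
\setcounter{claim}{0}

A \emph{cross} is a quadruple $(C,s,t,L)$, where $s,t$ are distinct
diagonals of a hole $C$, and $L$ is an induced $st$-path through
$G\sm N[C]$. By Lemma~\ref{l:diag}, $s$ and $t$ do cross.

Let $z\notin C$ be a neighbor of a diagonal of a hole $C$. By
Lemma~\ref{l:diag}, $z$ lies in a component $A$ of $G\sm N[C]$, and $N(A)$
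consists of pairwise crossing, pairwise non-adjacent diagonals. By
2-connectivity $|N(A)|\ge2$. Any two nodes of $N(A)$ and any induced path
joining them through $A$ form a cross with $C$. In particular, $G$ has a
cross.

Given a cross, let $p,q$ be the neighbors of $s$ in $C$ and $p',q'$ those
of $t$. Orient $C$ so that they occur in the order $p,p',q,q'$. We write
$[x,y]$ for the subpath of $C$ from $x$ to $y$ in this orientation, with a
round bracket when an end is omitted. The arcs of the cross are $[p,p']$,
$[p',q]$, $[q,q']$ and $[q',p]$. If one of them is an edge, we say that
$s$ and $t$ are \emph{close} and that the cross is \emph{narrow}.
Otherwise the cross is \emph{wide}. A subset of $G\sm C$ \emph{bisects}
the cross if its attachments are exactly the middle nodes of two opposite
arcs, both of length two. Note that a plain bridge of $C$ does not touch
$L$, since $L$ lies in a bridge that is not plain.

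In the first two claims, $(C,s,t,L)$ is any cross.

\begin{claim}\label{c:far}
  Let $K$ be a plain bridge of $C$, or a single diagonal that does not
  touch $L$. If $K$ is not local, then the cross is wide and some
  connected subset of $K$ bisects it.
\end{claim}

\begin{proof}
  Let $D$ be given by Lemma~\ref{l:arcs}. In case (a), we may assume that
  the attachments of $D$ lie in $[p,q]$. Since $D$ is not local, there is
  an induced $pq$-path in $[p,p')\cup D\cup(p',q]$. With $[q,p]$ it forms
  a hole in which $s$ has two neighbors, $t$ has one and $L^*$ has none.
  This contradicts Lemma~\ref{l:diag}.

  In case (b), say the attachments are $x\in(p,p')$ and $y\in(q,q')$. The
  sets
  \[
    (p,x]\cup D\cup[q,y]\qquad\text{and}\qquad (L\sm\{s\})\cup[q',p)
  \]
  are connectors of $sp$, and they touch only if $yq'$ is an edge. By
  symmetry $yq$, $xp$ and $xp'$ are edges too, so $D$ bisects the cross.
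  If $p'q$ or $q'p$ were an edge, then $L$ and $D\cup\{x,y\}$ would be
  connectors of it that do not touch. So the cross is wide.
\end{proof}

\begin{claim}\label{c:near}
  Let $w\ne s,t$ be a diagonal of $C$ with a neighbor $m$ in $L$. Then the
  neighbors of $w$ in $C$ are interior to two opposite arcs, and the other
  two arcs are edges.
\end{claim}

\begin{proof}
  By Lemma~\ref{l:diag}, $m\in L^*$ and $w$ crosses both $s$ and $t$. So
  we may assume that $w$ has neighbors $x\in(p,p')$ and $y\in(q,q')$. By
  Lemma~\ref{l:three} applied to the hole $L\cup[p,p']$, $m$ is the only
  neighbor of $w$ in $L$. Let $L_s\ni s$ and $L_t\ni t$ be the components
  of $L\sm\{m\}$. The connectors $L_s\cup[p,x]$ and $L_t\cup[y,q']$ of
  $wm$ touch only if $q'p$ is an edge. By symmetry $p'q$ is an edge.
\end{proof}

A diagonal that crosses both $s$ and $t$ is not local. So these two claims
give:
\begin{equation}\tag{$*$}\label{e:star}
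  \parbox{0.85\textwidth}{\itshape a diagonal that crosses both $s$ and
    $t$ has a neighbor in $L$ if and only if $s$ and $t$ are close.}
\end{equation}

Call a cross \emph{regular} if it is wide, or if $G$ has no wide cross. So
$G$ has a regular cross. In the next four claims, $(C,s,t,L)$ is any
regular cross.

\begin{claim}\label{c:L}
  Let $A$ be the component of $G\sm N[C]$ that contains $L^*$. Then every
  neighbor of $s$ in $A$ is adjacent to $t$. In particular, $L$ has length
  two.
\end{claim}

\begin{proof}
  If $N(A)=\{s,t\}$, then $|A|=1$ by Lemma~\ref{l:cut}, and we are done.
  So let $w\in N(A)\sm\{s,t\}$. Then $w$ is close to both $s$ and $t$.
  This is clear if $G$ has no wide cross. Otherwise our cross is wide, so
  $w$ has no neighbor in $L$ by~\eqref{e:star}, and bisects the cross by
  Claim~\ref{c:far}.

  Let $z\in A$ be a neighbor of $s$, and let $R$ be an induced $zw$-path
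  in $A\cup\{w\}$. We can extend $R$ beyond $w$, along $C$, to an induced
  path ending at $p$. So by Lemma~\ref{l:three}, $z$ is the only neighbor
  of $s$ in $R$, and $(C,s,w,sR)$ is a narrow cross. By~\eqref{e:star},
  $t$ has a neighbor in $R$. Let $z'$ be the one closest to $w$, and let
  $R'$ be the subpath of $R$ from $z'$ to $w$. Then $(C,t,w,tR')$ is a
  narrow cross, so $s$ has a neighbor in $R'$ by~\eqref{e:star}. Hence
  $z'=z$.
\end{proof}

\begin{claim}\label{c:local}
  Every plain bridge of $C$ is local. Every diagonal other than $s,t$ is
  local or bisects the cross.
\end{claim}

\begin{proof}
  Suppose that a plain bridge $K$ is not local. By Claim~\ref{c:far} the
  cross is wide, and it is bisected by a connected set $D\subseteq K$,
  with attachments $x\in(p,p')$ and $y\in(q,q')$ say. Let $L'$ be an
  induced $xy$-path through $D$. The set $\{s,t\}\cup[p',q]\cup[q',p]$
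  induces a hole $C'$, and $(C',x,y,L')$ is a cross with arcs $psq$,
  $[p',q]$, $p'tq'$ and $[q',p]$. This cross is wide, so $L'$ has length
  two by Claim~\ref{c:L}. But then $K$ is not plain.

  Now let $w\ne s,t$ be a diagonal. By Claim~\ref{c:far} we may assume
  that it has a neighbor $m$ in $L$. Then $L=smt$ by Claim~\ref{c:L}, and
  by Claim~\ref{c:near} we may assume that $w$ has neighbors $x\in(p,p')$
  and $y\in(q,q')$. Claim~\ref{c:near}, applied to the cross $(C,s,w,smw)$
  and the diagonal $t$, shows that $px$ and $qy$ are edges. Exchanging $s$
  and $t$, so are $xp'$ and $yq'$.
\end{proof}

\begin{claim}\label{c:arc}
  Every arc has length at most two.
\end{claim}

\begin{proof}
  Suppose that an arc $P$ is longer. By Claim~\ref{c:local}, a diagonal
  with a neighbor in $P^*$ has both its neighbors in $P$, and so every
  diagonal that crosses it also has a neighbor in $P^*$. Therefore every
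  non-plain bridge with an attachment in $P^*$ has all its attachments in
  $P$. The same holds for plain bridges by Claim~\ref{c:local}. The union
  of $P^*$ and all these bridges contradicts Lemma~\ref{l:cut}.
\end{proof}

\begin{claim}\label{c:all}
  Every node of $N(C)\sm\{s,t\}$ is a diagonal that bisects the cross.
\end{claim}

\begin{proof}
  No diagonal is local, by Claim~\ref{c:arc} and the girth. So by
  Claim~\ref{c:local} it is enough to show that $C$ has no plain bridge.
  Suppose that $K$ is one. By 2-connectivity it contains a path with at
  least two attachments. A shortest such path $D$ has exactly two, say $a$
  and $b$, and $|D|\ge2$. The nodes $a,b$ are non-adjacent, or else $D$
  and $C\sm\{a,b\}$ would be connectors of $ab$ that do not touch. Since
  $K$ is local, $a$ and $b$ are the ends of an arc of length two.
  Replacing the middle node of this arc by $D$ gives a regular cross that
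  contradicts Claim~\ref{c:arc}.
\end{proof}

We now fix a regular cross $(C,s,t,L)$, and write $L=smt$. If it is wide,
then all its arcs have length two and $|C|=8$. Otherwise, say $qq'$ is an
edge. Its connectors $\{s\}\cup(q',p]$ and $\{t\}\cup[p',q)$ touch only if
$pp'$ is an edge. As $G$ has no square, the other two arcs have length
two, and $|C|=6$.

In both cases, by Claim~\ref{c:all}, every node of $N(C)$ is a diagonal
adjacent to two antipodal nodes of $C$. These diagonals are pairwise
non-adjacent by Lemma~\ref{l:diag}, and they pairwise cross because $G$
has no square.

\begin{claim}\label{c:twin}
  Let $r,r'$ be distinct diagonals of $C$, not close if $|C|=8$. Then
  every neighbor $z\notin C$ of $r$ is adjacent to $r'$.
\end{claim}

\begin{proof}
  Let $A$ be the component of $G\sm N[C]$ that contains $z$, and let
  $r''\in N(A)\sm\{r\}$. If $r''\ne r'$, then $r''$ is close to $r$, so
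  by~\eqref{e:star} $r'$ has a neighbor in any induced $rr''$-path through
  $A$. Thus $r'\in N(A)$ in all cases, and $r,r'$ form a cross with $C$
  and a path through $A$. It is regular: it is wide if $|C|=8$, and $G$
  has no wide cross if $|C|=6$. Now apply Claim~\ref{c:L}.
\end{proof}

Let $Z=G\sm(N[C]\cup\{m\})$. Recall that two nodes have at most one common
neighbor.

Suppose that $|C|=6$. By Claim~\ref{c:twin}, $m$ is adjacent to every
diagonal, and no node of $Z$ is adjacent to any. So $Z=\emptyset$ by
2-connectivity, and $G$ is an induced subgraph of the Petersen graph.

Suppose that $C=v_0\dots v_7$. Write $w_i$ for the diagonal adjacent to
$v_i$ and $v_{i+4}$, if it exists, with $s=w_0$ and $t=w_2$.
By~\eqref{e:star}, $m$ is adjacent to neither $w_1$ nor $w_3$, and by
Claim~\ref{c:twin}, $N(Z)\subseteq\{m,w_1,w_3\}$. If $Z=\emptyset$, then
$G$ is an induced subgraph of the Heawood graph. Otherwise, by
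2-connectivity and symmetry, we may assume that some $m'\in Z$ is adjacent
to $w_1$.

If $w_3$ does not exist, then $Z=\{m'\}$ by Lemma~\ref{l:cut}, and $m'$ is
adjacent to $m$ since it has degree at least two. So $G$ is the Heawood
graph with one node deleted.

If $w_3$ exists, then by Claim~\ref{c:twin}, $m'$ is adjacent to $w_3$ and
is the only node of $Z$ adjacent to $w_1$ or $w_3$. The connectors
$\{v_0,w_0,m,w_2\}$ and $\{w_1,m',w_3,v_3\}$ of $v_1v_2$ touch only if
$mm'$ is an edge. By Lemma~\ref{l:conn}, $\{m,m'\}$ is then not a cutset,
so $Z=\{m'\}$ and $G$ is the Heawood graph. This proves
Theorem~\ref{th:three}, and with it Theorem~\ref{th:main}.

\begin{thebibliography}{9}

\bibitem{artv}
P.~Aboulker, M.~Radovanovi\'c, N.~Trotignon and K.~Vu\v{s}kovi\'c.
Graphs that do not contain a cycle with a node that has at least two
neighbors on it. arXiv:1309.1841.

\bibitem{ct}
D.~Carter and N.~Trotignon.
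Pathographs and some (un)decidability results. arXiv:2505.19871.

\bibitem{kms}
M.~Kumar, G.~Maheswari and N.~Sadagopan.
A characterization of all stable minimal separator graphs.
arXiv:1103.2913.

\bibitem{mft}
R.~C.~S. Machado, C.~M.~H. de~Figueiredo and N.~Trotignon.
Complexity of colouring problems restricted to unichord-free and
\{square,unichord\}-free graphs. arXiv:1309.2749.

\bibitem{mckee}
T.~A. McKee.
Independent separator graphs.
\emph{Utilitas Mathematica}, 73:217--224, 2007.

\bibitem{pt}
L.~A. Pham and N.~Trotignon.
$\chi$-bounds, operations and chords. arXiv:1608.07413.

\bibitem{tv}
N.~Trotignon and K.~Vu\v{s}kovi\'c.
A structure theorem for graphs with no cycle with a unique chord and its
consequences.
\emph{Journal of Graph Theory}, 63(1):31--67, 2010. arXiv:1309.0979.

\end{thebibliography}

\end{document}
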